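\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{lemmadef}[thm]{Lemma and Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\Bc{{\mathcal B}}
\newcommand\Hc{{\mathcal H}}
\newcommand\Mc{{\mathcal M}}
\newcommand\Nc{{\mathcal N}}
\newcommand\Pc{{\mathcal P}}
\newcommand\Cpx{{\mathbf C}}
\newcommand\Ints{{\mathbf Z}}
\newcommand\Eb{{\mathbb E}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Invariant Projections of the Circular Operator as Martingale Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Given an operator $T$ in a von Neumann algebra $\Mc$, one would like to find projections $p\in\Mc$, other than $0$ and $1$, satisfying $Tp=pTp$.
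This is the invariant subspace problem relative to $\Mc$.
Dykema and Haagerup~\cite{DH} solved it for Voiculescu's circular operator and for all circular free Poisson operators, by producing a continuous family of such projections in the von Neumann algebra generated by the operator.
We give a short proof of their theorem, in which each projection is the limit of an explicit martingale.

The operators in question come from free probability theory (see~\cite{VDN}), and belong to the class of R--diagonal elements of Nica and Speicher~\cite{NS97}.

\begin{defi}
Let $\Mc$ be a von Neumann algebra with a faithful normal state $\psi$.
We call $y\in\Mc$ {\em R--diagonal} if $y=uh$, where $h\ge0$ and $u$ is a Haar unitary that is $*$--free from $h$.
We call it {\em circular free Poisson} of parameter $c\ge1$ if, in addition, $h^2$ has the free Poisson distribution
\[
d\nu_c(\lambda)=\frac{\sqrt{4c-(\lambda-1-c)^2}}{2\pi\lambda}\,d\lambda,
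\qquad(\sqrt c-1)^2\le\lambda\le(\sqrt c+1)^2.
\]
\end{defi}

\noindent
The circular operator is the case $c=1$.
Let $y$ be circular free Poisson of parameter $c$, let $\sqrt{c-1}<r<\sqrt c$ and put $t=r^2-(c-1)$.
The theorem of~\cite{DH} says that the projection $p\in W^*(y)$ onto the vectors $\xi$ with $\limsup\|y^n\xi\|^{1/n}\le r$ satisfies $\psi(p)=t$.
Moreover, $p$ is the only projection for which
\begin{enumerate}
\item $yp=pyp$,
\item $yp$ has spectrum $\{\lambda\in\Cpx\mid\sqrt{c-1}\le|\lambda|\le r\}$ in $p\Mc p$,
\item $(1-p)y$ has spectrum $\{\lambda\in\Cpx\mid r\le|\lambda|\le\sqrt c\}$ in $(1-p)\Mc(1-p)$,
\end{enumerate}
and the operators in (ii) and (iii) are again circular free Poisson, after rescaling.
We prove all of these assertions.

The proof in~\cite{DH} passes through upper triangular random matrices, in order to realize $y$ as a triangular matrix with free entries.
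The random matrix method was developed further in~\cite{DT}.
\'Sniady and Speicher~\cite{SS} gave a simpler proof, valid for all R--diagonal operators.
They too construct a triangular realization, using operator--valued cumulants and a theory of R--diagonality with amalgamation.
In both~\cite{DH} and~\cite{SS}, the subspaces are then located by means of the spectra of the diagonal blocks, which are known from work of Haagerup and Larsen~\cite{HL}.
Haagerup and Schultz~\cite{HS} later treated arbitrary operators in a II$_1$--factor, by way of unbounded free perturbations and integration in $L^p$ for $p<1$.

We work with $y$ itself, and neither use nor reprove the triangular realization.
The point is that the positive contractions
\begin{equation}
\label{eq:Qn}
Q_n=t\bigl(t+(1-t)\,r^{-2n}(y^*)^ny^n\bigr)^{-1},\qquad n=0,1,2,\ldots,
\end{equation}
form a martingale.
They therefore converge, to an operator $Q$ of trace $Q_0=t$.
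One inequality shows that the range of $Q$ grows at rate at most $r$ under the powers of $y$, and a second shows that $Q$ fixes every vector of smaller growth rate.
This identifies $Q$ with $p$.
No random matrices, cumulants, amalgamated free products or spectral computations enter this argument.
We quote~\cite{HL} only afterwards, to obtain the spectra in (ii) and (iii).

Several ingredients are known.
The martingale property rests on a case of Biane's subordination theorem~\cite{Bi}, which we prove by the resolvent factorization that Haagerup~\cite{Ha} used for the $S$--transform.
Martingales made from resolvents also occur in~\cite{Bi}, for processes with free increments.
The relation between $r$ and $t$ is $r^{-2}=S_{y^*y}(t-1)$, which is familiar from the Brown measure of $y$~\cite{HL} and from the distributions of long free products~\cite{Ka}, \cite{Tu}.
What is new, to our knowledge, is the use of the martingale~\eqref{eq:Qn} to construct the invariant projections, together with the direct treatment of the corners in Lemma~\ref{lem:corner}.

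In~\S\ref{sec:res}, we compute the conditional expectation of one resolvent.
In~\S\ref{sec:mart}, this is iterated to give the invariant projections of an injective R--diagonal operator, and their traces.
In~\S\ref{sec:cfP}, the main theorem (Theorem~\ref{thm:main}) is read off, and the corners and their spectra are then determined.

\section{The conditional expectation of a resolvent}
\label{sec:res}

In this section and the next, $\Mc\subseteq B(\Hc)$ is a von Neumann algebra with a faithful normal tracial state $\tau$, and $\|x\|_2=\tau(x^*x)^{1/2}$.
An element is {\em centered} if its trace is zero.
Recall that on bounded sets, convergence in $\|\cdot\|_2$ implies strong convergence.
Recall also that an injective element of $\Mc$ has dense range and unitary polar part.

Given $0<t<1$, put
\[
f(\lambda)=\frac1{t+(1-t)\lambda},\qquad\text{so that}\qquad tf(\lambda)+(1-t)\lambda f(\lambda)=1.
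\]

\begin{lemma}
\label{lem:res}
Let $\Eb$ be the trace--preserving conditional expectation onto a unital von Neumann subalgebra $\Bc$ of $\Mc$.
Let $a\in\Mc$ be positive and free from $\Bc$, and let $g\in\Bc$ be injective.
If $\tau(f(a))=\tau(f(g^*g))=1$, then
\[
\Eb\bigl(f(g^*ag)\bigr)=f(g^*g).
\]
\end{lemma}

\begin{proof}
Let $b=gg^*$.
It has the same distribution as $g^*g$, so $\tau(f(b))=1$.
Put $\hat a=(1-a)f(a)$ and $\hat b=(1-b)f(b)$.
Then
\[
f(a)=1+(1-t)\hat a,\qquad af(a)=1-t\hat a.
\]
The first equation shows that $\hat a$ is centered.
Since $f(0)\ne1$, we have $a\ne0$, and multiplying the two equations gives
\[
0<\tau\bigl(af(a)^2\bigr)=1-t(1-t)\|\hat a\|_2^2.
\]
The same statements hold for $b$.
Hence, by freeness, $w=-t(1-t)\hat b\hat a$ satisfies
\begin{equation}
\label{eq:wn}
\|w^n\|_2=\bigl(t(1-t)\|\hat a\|_2\|\hat b\|_2\bigr)^n\longrightarrow0.
\end{equation}

Multiplying out, one checks that
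\begin{align*}
t+(1-t)ba&=\bigl(t+(1-t)b\bigr)\bigl(t+(1-t)a\bigr)+t(1-t)(1-b)(1-a)\\
&=f(b)^{-1}(1-w)f(a)^{-1}.
\end{align*}
The left side is invertible, because the product of two positive operators has spectrum in $[0,\infty)$.
So $1-w$ is invertible, and by~\eqref{eq:wn} the sums $\sum_{n<N}w^n=(1-w)^{-1}(1-w^N)$ converge to $(1-w)^{-1}$ in $\|\cdot\|_2$.
Thus
\[
f(ba)=f(a)(1-w)^{-1}f(b)=\sum_{n=0}^\infty\bigl(1+(1-t)\hat a\bigr)w^nf(b).
\]
By freeness, an alternating product of $\hat a$ and $\hat b$ that ends in $\hat a$ is orthogonal to $\Bc$.
So $\Eb$ annihilates $w^n$ for $n\ge1$ and $\hat aw^n$ for $n\ge0$, and we obtain $\Eb(f(ba))=f(b)$.

Finally, $gf(g^*ag)=f(ba)g$.
Applying $\Eb$ gives
\[
g\,\Eb\bigl(f(g^*ag)\bigr)=f(b)g=gf(g^*g),
\]
and we may cancel the injective operator $g$.
\end{proof}

\section{A martingale for an R--diagonal operator}
\label{sec:mart}

We now apply Lemma~\ref{lem:res} to the successive powers of an R--diagonal operator.
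The subspaces to be found are those introduced in~\cite{DH}.

\begin{lemmadef}
For $T\in B(\Hc)$ and $r\ge0$, let $p_r(T)$ be the projection onto the closure of
\[
E_r(T)=\{\xi\in\Hc\mid\limsup_{n\to\infty}\|T^n\xi\|^{1/n}\le r\}.
\]
Then $p_r(T)$ increases with $r$, is invariant for $T$ and belongs to $W^*(T)$.
\end{lemmadef}

\begin{proof}
The set $E_r(T)$ is a linear subspace that increases with $r$.
It is mapped into itself by every operator commuting with $T$, in particular by $T$ and by the commutant $W^*(T)'$.
\end{proof}

Let $y=uh\in\Mc$ be R--diagonal with $h$ injective, so that $W^*(y)=W^*(u,h)$.
Put
\[
h_j=u^{-j}hu^j\quad(j\in\Ints),\qquad\text{so that}\qquad y^n=u^nh_{n-1}\cdots h_1h_0.
\]
The family $(h_j)_{j\in\Ints}$ is free.
Indeed, an alternating product of centered elements of the algebras $W^*(h_j)$ is a product of centered elements of $W^*(h)$ separated by nonzero powers of $u$.

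For $z>0$, define
\begin{equation}
\label{eq:mtr}
m(z)=\tau\bigl((z+h^2)^{-1}\bigr),\qquad t(z)=zm(z),\qquad r(z)=\Bigl(\frac1{m(z)}-z\Bigr)^{1/2}.
\end{equation}
Since $h$ is injective, $z\mapsto t(z)$ is an increasing homeomorphism of $(0,\infty)$ onto $(0,1)$.
If $h$ is not a scalar, then $r(z)$ is strictly increasing as well, because the Cauchy--Schwarz inequality gives
\[
\frac{d}{dz}\,r(z)^2=\frac{\tau\bigl((z+h^2)^{-2}\bigr)}{m(z)^2}-1>0.
\]

\begin{thm}
\label{thm:mart}
Let $y=uh$ be R--diagonal, where $h$ is injective and not a scalar.
Let $z>0$, $t=t(z)$ and $r=r(z)$.
Then $\tau(p_r(y))=t$, and the operators $Q_n$ of~\eqref{eq:Qn} converge strongly to $p_r(y)$.
\end{thm}

\begin{proof}
Let $\Eb_n$ be the trace--preserving conditional expectation onto $\Bc_n=W^*(h_0,\ldots,h_{n-1})$, where $\Bc_0=\Cpx1$.
Put
\[
a_n=r^{-2}h_n^2,\qquad g_n=r^{-n}h_{n-1}\cdots h_0,\qquad b_n=g_n^*g_n=r^{-2n}(y^*)^ny^n,
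\]
with $g_0=1$.
Thus $Q_n=tf(b_n)$ and $b_{n+1}=g_n^*a_ng_n$, where $g_n\in\Bc_n$ is injective and $a_n$ is free from $\Bc_n$.
From $r^2=(1-t)/m(z)$ and $tr^2=(1-t)z$ we get $f(a_n)=m(z)^{-1}(z+h_n^2)^{-1}$, so $\tau(f(a_n))=1$.
Also $f(b_0)=1$.
Lemma~\ref{lem:res} and induction on $n$ now give
\[
\tau(f(b_n))=1\qquad\text{and}\qquad\Eb_n(Q_{n+1})=Q_n\qquad(n\ge0).
\]
The increments $Q_{n+1}-Q_n$ are therefore mutually orthogonal.
As $0\le Q_n\le1$, the sequence converges in $\|\cdot\|_2$ and strongly to an operator $Q=Q(z)$ with
\[
0\le Q\le1,\qquad\Eb_n(Q)=Q_n,\qquad\tau(Q)=t.
\]
We claim that
\begin{equation}
\label{eq:sandwich}
p_s(y)\le Q\le p_r(y)\qquad\text{whenever }0\le s<r.
\end{equation}

For the first inequality, note that $0\le1-Q_n=(1-t)b_nf(b_n)\le t^{-1}b_n$.
If $\xi\in E_s(y)$, then
\[
\langle(1-Q_n)\xi,\xi\rangle\le t^{-1}r^{-2n}\|y^n\xi\|^2\longrightarrow0.
\]
Hence $Q\xi=\xi$, which shows that $p_s(y)\le Q$.

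For the second, $\tau(f(b_n))=1$ implies $\tau(b_nf(b_n))=1$.
Since $b_n\in\Bc_n$, we get
\[
r^{-2n}\|y^nQ\|_2^2=\tau(b_nQ^2)\le\tau(b_nQ)=\tau(b_nQ_n)=t.
\]
Thus $Q\xi\in E_r(y)$ for every $\xi\in\Hc$ that satisfies $\|x\xi\|\le C\|x\|_2$ for some $C$ and all $x\in\Mc$.
Such vectors are dense: given $\eta\in\Hc$, write $\langle x\eta,\eta\rangle=\tau(dx)$ with $d\in L^1(\Mc,\tau)_+$, and take $\xi=1_{[0,k]}(d)\eta$ with $k$ large.
So the range of $Q$ lies in $p_r(y)\Hc$, and~\eqref{eq:sandwich} is proved.

If $z'>z$, then $r(z')>r$, and~\eqref{eq:sandwich} yields $Q(z)\le p_r(y)\le Q(z')$.
Taking traces, we find $t(z)\le\tau(p_r(y))\le t(z')$.
Letting $z'\downarrow z$ gives $\tau(p_r(y))=t$.
Since $\tau$ is faithful, $Q=p_r(y)$.
\end{proof}

\section{Invariant projections of circular free Poisson elements}
\label{sec:cfP}

To specialize Theorem~\ref{thm:mart}, we need only the Stieltjes transform of the free Poisson distribution (see~\cite[Lecture~12]{NS06}): for $z>0$, the number $\int(z+\lambda)^{-1}d\nu_c(\lambda)$ is the unique positive root $m$ of
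\[
zm^2+(z+c-1)m=1.
\]
Divide this equation by $m$, and recall that a measure is determined by its Stieltjes transform.
In the notation~\eqref{eq:mtr}, we see that $h^2$ has distribution $\nu_c$ if and only if
\begin{equation}
\label{eq:fP}
t(z)=r(z)^2-(c-1)\qquad\text{for all }z>0.
\end{equation}

The following is the main theorem of~\cite{DH} (Theorem~6.1 there), with a formula for the projections added.

\begin{thm}
\label{thm:main}
Let $\Mc\subseteq B(\Hc)$ be a von Neumann algebra with a faithful normal state $\psi$, and let $y\in\Mc$ be circular free Poisson of parameter $c\ge1$.
Then
\[
\psi(p_r(y))=F_c(r):=\begin{cases}
0,&0\le r\le\sqrt{c-1},\\
r^2-(c-1),&\sqrt{c-1}\le r\le\sqrt c,\\
1,&r\ge\sqrt c.
\end{cases}
\]
If $\sqrt{c-1}<r<\sqrt c$, then $p_r(y)$ is the strong limit of~\eqref{eq:Qn} with $t=F_c(r)$.
In particular, the projections $p_r(y)\in W^*(y)$ do not depend on the representation of $\Mc$.
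\end{thm}

\begin{proof}
Write $y=uh$.
Since $\nu_c$ has no atoms, $h$ is injective and not a scalar.
The state $\psi$ is a trace on $W^*(y)=W^*(u,h)$, because this algebra is generated by two free commutative subalgebras.
By~\eqref{eq:fP}, $r(z)$ runs through $(\sqrt{c-1},\sqrt c)$ as $z$ runs through $(0,\infty)$, and for these radii the assertions follow from Theorem~\ref{thm:mart}.
The remaining radii are handled by monotonicity.
\end{proof}

It remains to describe the two corners of $y$ cut out by $p_r(y)$.
We shall show that they are R--diagonal, and then recognize them by the following converse to Theorem~\ref{thm:main}.
In the next two lemmas, $\tau$ is a faithful normal tracial state.

\begin{lemma}
\label{lem:converse}
Let $x$ be an injective R--diagonal element, and let $c\ge1$.
If $\tau(p_s(x))=F_c(s)$ for all $s\ge0$, then $x$ is circular free Poisson of parameter $c$.
\end{lemma}

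\begin{proof}
If $|x|$ were a scalar, every $p_s(x)$ would be $0$ or $1$.
So Theorem~\ref{thm:mart} applies to $x$, and gives $F_c(r(z))=t(z)\in(0,1)$ for all $z>0$.
This is~\eqref{eq:fP}.
\end{proof}

\begin{lemma}
\label{lem:corner}
Let $y=uh$ be R--diagonal with $h$ injective, let $\Mc=W^*(y)$ and let $\Nc=W^*(h_0,h_1,h_2,\ldots)$.
Suppose $p\in\Nc$ is a projection with $p\ne0,1$ and $yp=pyp$.
If $e$ is $p$ or $1-p$, then $x=eye$ is injective and R--diagonal in $(e\Mc e,\tau(e)^{-1}\tau)$.
\end{lemma}

\begin{proof}
Let $q=1-p$.
The operators $pyp=yp$ and $(qyq)^*=y^*q$ are injective on $p\Hc$ and $q\Hc$, respectively.
Hence $x=v|x|$ with $v$ unitary in $e\Mc e$.
It follows also that $y^*q$ has range projection $q$, so $h_{-1}q=uy^*q$ has range projection $uqu^*$.
Thus $ueu^*$ belongs to $\Pc=W^*(h_{-1},e)$.
Since $y=h_{-1}u$, we conclude that
\begin{equation}
\label{eq:xxs}
xx^*=eh_{-1}(ueu^*)h_{-1}e\in e\Pc e.
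\end{equation}

As $h_{-1}$ is free from $\Nc$ and $e\in\Nc$, the algebras $e\Pc e$ and $e\Nc e$ are free in $e\Mc e$.
This is a standard fact about compressions (compare~\cite{NS96}), and we recall the proof.
Put $e^\circ=e-\tau(e)1$.
A weakly dense $*$--subalgebra of $e\Pc e$ is spanned by $e$ and the words
\[
e\,d_1e^\circ d_2\cdots e^\circ d_k\,e\qquad(k\ge1,\ d_i\in W^*(h_{-1})\text{ centered}).
\]
Consider one such word, or an alternating product of such words and centered elements of $e\Nc e$.
Each inner letter $e$ is absorbed by the adjacent element of $e\Nc e$, and a letter $e$ at either end can be replaced by $e^\circ+\tau(e)1$.
What results is a linear combination of alternating products of centered elements of $W^*(h_{-1})$ and $\Nc$.
It has trace zero, as required.

Next, $y^*\Nc y=h_0u^*\Nc uh_0\subseteq\Nc$, so $x^*(e\Nc e)x\subseteq e\Nc e$.
In particular, $|x|\in e\Nc e$.
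Since $v$ is the strong$^*$ limit of the contractions $x(|x|+\epsilon e)^{-1}$ as $\epsilon\downarrow0$, we also have $v^*(e\Nc e)v\subseteq e\Nc e$.
Put $k_j=v^{-j}|x|v^j$ for $j\in\Ints$.
Then $k_j\in e\Nc e$ for all $j\ge0$, while $k_{-1}=(xx^*)^{1/2}\in e\Pc e$ by~\eqref{eq:xxs}.
Conjugating by powers of $v$, we see that each $k_i$ is free from $\{k_j\mid j>i\}$.
Hence the family $(k_j)_{j\in\Ints}$ is free.

For $|\zeta|=1$, the pair $(\zeta u,h)$ has the same $*$--distribution as $(u,h)$, and so defines a trace--preserving automorphism of $\Mc$.
This automorphism fixes $\Nc$ pointwise, so it fixes $e$ and $|x|$ and sends $v$ to $\zeta v$.
Now every word in $v$, $v^*$ and $|x|$ equals $v^\ell$ times a word in the $k_j$, for some $\ell\in\Ints$.
If $\ell\ne0$, the automorphisms show that its trace is zero.
If $\ell=0$, its trace is determined by the freeness of the $k_j$ and the distribution of $|x|$.
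The same two rules hold when $v$ is replaced by a Haar unitary $*$--free from $|x|$.
Therefore $v$ is itself such a unitary.
\end{proof}

We now use, for the first time, the result of Haagerup and Larsen~\cite[Example~5.2]{HL}: a circular free Poisson element of parameter $c$ has spectrum $\{\lambda\in\Cpx\mid\sqrt{c-1}\le|\lambda|\le\sqrt c\}$.
The next theorem recovers~\cite[Theorem~6.3(i)--(iii) and Remark~6.5]{DH}.\footnote{In the arXiv version of that theorem, the radius $r$ in the two spectra is misprinted as $\sqrt r$.}

\begin{thm}
\label{thm:corners}
Let $y$ be as in Theorem~\ref{thm:main}.
Let $\sqrt{c-1}<r<\sqrt c$, and put $p=p_r(y)$, $q=1-p$ and $t=\psi(p)$.
\begin{enumerate}
\item The map $s\mapsto p_s(y)$ is strong$^*$ continuous on $[0,\infty)$.
\item In $(p\Mc p,t^{-1}\psi)$, the element $t^{-1/2}yp$ is circular free Poisson of parameter $c_1=1+(c-1)/t$, and
\[
\sigma(yp)=\{\lambda\in\Cpx\mid\sqrt{c-1}\le|\lambda|\le r\}.
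\]
Moreover, $E_r(y)=p\Hc$.
\item In $(q\Mc q,(1-t)^{-1}\psi)$, the element $(1-t)^{-1/2}qy$ is circular free Poisson of parameter $c_2=c/(1-t)$, and
\[
\sigma(qy)=\{\lambda\in\Cpx\mid r\le|\lambda|\le\sqrt c\}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Passing to a unital C$^*$--subalgebra does not change spectra, so we may assume $\Mc=W^*(y)$.
Part~(i) holds because the projections $p_s(y)$ increase and their traces are continuous in $s$.

Let $x_1=yp$ act on $p\Hc$ and let $x_2=qy$ act on $q\Hc$.
The operators~\eqref{eq:Qn} lie in $\Nc=W^*(h_0,h_1,\ldots)$, hence so does $p$.
By Lemma~\ref{lem:corner}, $x_1$ and $x_2$ are injective and R--diagonal.

Since $E_s(x_1)=E_s(y)\cap p\Hc$, we have $p_s(x_1)=p_{\min(s,r)}(y)$.
Therefore
\[
t^{-1}\psi\bigl(p_s(t^{-1/2}x_1)\bigr)=t^{-1}\min\bigl\{t,F_c(s\sqrt t)\bigr\}=F_{c_1}(s).
\]
Lemma~\ref{lem:converse} identifies $t^{-1/2}x_1$, and the result of~\cite{HL} gives the spectrum, because $t(c_1-1)=c-1$ and $tc_1=r^2$.
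In particular, $x_1$ has spectral radius $r$, so $p\Hc\subseteq E_r(y)$.
This proves~(ii).

For~(iii), write the powers of $y$ in triangular form:
\[
qy^n=x_2^nq,\qquad py^n=x_1^np+\sum_{j=0}^{n-1}x_1^{n-1-j}(pyq)x_2^jq.
\]
As $x_1$ has spectral radius $r$, these formulas show that $E_s(y)=p\Hc\oplus E_s(x_2)$ for $s\ge r$.
Thus $p_s(x_2)=p_s(y)-p$ for $s\ge r$, and by monotonicity $p_s(x_2)=0$ for $s\le r$.
Therefore
\[
\frac{\psi\bigl(p_s((1-t)^{-1/2}x_2)\bigr)}{1-t}
=\frac{\max\bigl\{0,F_c(s\sqrt{1-t})-t\bigr\}}{1-t}=F_{c_2}(s),
\]
where we used $(1-t)(c_2-1)=r^2$.
We conclude as before, by Lemma~\ref{lem:converse} and~\cite{HL}.
\end{proof}

The uniqueness of $p_r(y)$ follows by essentially the argument of~\cite[Proposition~6.4]{DH}, which we include for completeness.

\begin{prop}
Let $y$ and $r$ be as in Theorem~\ref{thm:corners}, and let $e\in\Mc$ be a projection with $ye=eye$.
Suppose that the spectrum of $ye$ in $e\Mc e$ lies in $\{|\lambda|\le r\}$, and that the spectrum of $(1-e)y$ in $(1-e)\Mc(1-e)$ lies in $\{|\lambda|\ge r\}$.
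Then $e=p_r(y)$.
\end{prop}

\begin{proof}
The spectral radius formula gives $e\Hc\subseteq E_r(y)$.
On $(1-e)\Hc$, the operator $x=(1-e)y$ has an inverse of spectral radius at most $1/r$.
If $s<r$ and $\xi\in E_s(y)$, then
\[
\|(1-e)\xi\|=\|x^{-n}(1-e)y^n\xi\|\le\|x^{-n}\|\,\|y^n\xi\|\longrightarrow0.
\]
Hence $p_s(y)\le e\le p_r(y)$ for all $s<r$.
Now let $s\uparrow r$ and use Theorem~\ref{thm:corners}(i).
\end{proof}

\begin{rem}
The martingale also gives the exact error in Theorem~\ref{thm:main}.
Since $\Eb_n(p_r(y))=Q_n$, we have $\|p_r(y)-Q_n\|_2^2=\psi(Q_n-Q_n^2)$.
Write $Q_n=(1+\exp(\theta)(y^*)^ny^n)^{-1}$, where $\theta=\log\frac{1-t}t-n\log(t+c-1)$.
Differentiating the identity $\psi(Q_n)=t$ with respect to $t$ gives $-\theta'(t)\,\psi(Q_n-Q_n^2)=1$, and therefore
\[
\|p_r(y)-Q_n\|_2^2=\Bigl(\frac1{t(1-t)}+\frac n{r^2}\Bigr)^{-1}.
\]
\end{rem}

\end{document}
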